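\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\renewcommand{\theenumi}{\textnormal{(\roman{enumi})}}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Separably categorical Banach spaces]{Retracts and renormings of separably categorical Banach spaces}
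\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which separable Banach spaces are $1$-complemented in an
  $\aleph_0$-categorical Banach space, and which separable Banach
  lattices are retracts of an $\aleph_0$-categorical one.

  A separable superreflexive space with the approximation property is
  complemented in an $\aleph_0$-categorical space exactly when it has the
  uniform approximation property.
  Nonetheless, there is an $\aleph_0$-categorical Banach space which
  fails the approximation property.
  Every separable Nakano space is a complemented sublattice of an
  $\aleph_0$-categorical Banach lattice.

  We also show that for $1<p<\infty$ every renorming of $L_p$ is
  $1$-complemented in an $\aleph_0$-categorical renorming of $L_p$, and
  that a uniformly convex $\aleph_0$-categorical space, even one
  isomorphic to Hilbert space, need not be stable.
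\end{abstract}

\maketitle

\section*{Introduction}

A separable Banach space or Banach lattice is
\emph{$\aleph_0$-categorical} if it is the only separable model of its
continuous first order theory.
Equivalently, up to any given error, its automorphism group has only
finitely many orbits on $n$-tuples from the unit ball.
The standard examples are $L_p$ \cite{BBH}, $L_p(L_q)$ \cite{HR11},
$C(2^{\bN})$ and the Gurarij space \cite{BH}; see \cite{CRD,RF} for recent
accounts, and \cite{Lupini} for other Fra\"iss\'e limits of the Gurarij
kind.
Ben Yaacov \cite{Nakano} showed that atomless Nakano spaces, in which
the exponent of $L_p$ varies from point to point, nearly belong to
this list.
They are stable, and they are $\aleph_0$-categorical up to arbitrarily
small perturbations of the exponent, though not outright once the
essential range of the exponent is infinite.

So short a list suggests that $\aleph_0$-categoricity is a very rigid
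property.
The following questions are ways of testing this.
\begin{itemize}
\item Every separable Banach space embeds in the Gurarij space, so
  nothing is learnt from the subspaces of $\aleph_0$-categorical spaces.
  What are their \emph{complemented} subspaces?
  In particular, can one dispense with perturbations at the price of
  enlarging a Nakano space by a complement?
\item The standard examples all have the approximation property, and
  even the uniform approximation property of Pe{\l}czy\'nski and
  Rosenthal \cite{PR}.
  How are these properties related to categoricity?
\item The reflexive spaces on the list all have stable norms.
  Does reflexivity, or at least uniform convexity, force an
  $\aleph_0$-categorical space to be stable?
\end{itemize}

We answer all three questions, and find much less rigidity than the
list suggests.

Section~\ref{sec:Contractions} uses functional analysis only.
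We call a space \emph{weakly oligomorphic} if its semigroup of
contractions has, up to any given error, finitely many orbits on
$n$-tuples from the unit ball, and we verify this for three families of
spaces.
Section~\ref{sec:Amalgamation} fixes the model theoretic framework.
Our main result is proved in Section~\ref{sec:Retracts}:

\begin{thm*}
  A separable Banach space is isometric to a $1$-complemented subspace
  of an $\aleph_0$-categorical Banach space if and only if it is weakly
  oligomorphic.
  The same holds for Banach lattices, if contractions and projections are
  required to be lattice homomorphisms.
\end{thm*}

It has the following consequences:

\begin{thm*}
  \begin{enumerate}
  \item A separable superreflexive space with the approximation property
    is isomorphic to a complemented subspace of an
    $\aleph_0$-categorical space if and only if it has the uniform
    approximation property.
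  \item There is an $\aleph_0$-categorical Banach space without the
    approximation property.
  \item Every separable Nakano space is a sublattice of an
    $\aleph_0$-categorical Banach lattice, and is the range of a positive
    contractive projection there.
  \end{enumerate}
\end{thm*}

The spaces so constructed are not reflexive.
In Section~\ref{sec:Renorm} a second construction produces superreflexive
ones:

\begin{thm*}
  Let $1<p<\infty$.
  Every space isomorphic to a complemented subspace of $L_p[0,1]$ is
  isometric to a $1$-complemented subspace of an $\aleph_0$-categorical
  space isomorphic to $L_p[0,1]$.
  Arbitrarily close to $L_p[0,1]$ in the Banach-Mazur distance there are
  uniformly convex $\aleph_0$-categorical Banach lattices whose norm has
  the order property and the independence property.
\end{thm*}

Unstable renormings of Hilbert space are classical.
Khanaki and Poitevin \cite{KP} recently analysed the theory of one of
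them, and found that it has continuum many separable models.

Section~\ref{sec:Indices} shows that some rigidity survives up to
isomorphism: an $\aleph_0$-categorical lattice of finite concavity attains
its indices of convexity and of concavity.
Appendix~\ref{apx:Generic} contains the back-and-forth argument which
underlies both constructions.

Several of our tools have predecessors.
The term ``weakly oligomorphic'' comes from the theory of discrete
structures \cite{MP}, where Pech and Pech \cite{PP} showed that such a
structure, if countable, is homomorphically equivalent to a finite or an
$\aleph_0$-categorical one.
Section~\ref{sec:Retracts} is modelled on Lupini's Fra\"iss\'e classes
generated by injective objects and on his description of the retracts of
their limits \cite{Lupini}; the difference is that we start with an
arbitrary space and make it injective by adding structure.
In Section~\ref{sec:Renorm} we combine embeddings that come with
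projections, as in \cite{Garb}, the averaging of rapidly increasing
finite rank operators, as in \cite{LT76,JS}, and the dilation of convex
combinations by $\ell_p$-sums, as in \cite{FG}.
The appendix is a variant of metric Fra\"iss\'e theory \cite{Fraisse}.

\section{Spaces with many contractions}
\label{sec:Contractions}

\subsection{Weak oligomorphy}

\begin{conv}
  Scalars are real.
  A \emph{structure} is a Banach space or a Banach lattice, the two kinds
  being treated in parallel.
  A \emph{homomorphism} is a linear map of norm at most one which, in the
  case of lattices, also respects the lattice operations.
  An \emph{embedding} is an isometric homomorphism, and an
  \emph{isomorphism of structures} is a surjective embedding.
  The word ``isomorphic'', applied to Banach spaces or lattices, keeps its
  usual non-isometric meaning.

  We write $B_X$ for the unit ball of $X$.
  Maps act on tuples coordinate-wise, and $\|\bar a\| = \max_i \|a_i\|$.
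\end{conv}

We say that $X$ is a \emph{retract} of $M$ if there are homomorphisms
$i\colon X \to M$ and $P\colon M \to X$ with $Pi = \id_X$.
For Banach spaces this means that $X$ is isometric to a $1$-complemented
subspace of $M$.

\begin{dfn}
  Let $\End(X)$ be the semigroup of homomorphisms $X \to X$.
  For $\bar a,\bar b \in X^n$ let
  \begin{gather*}
    \delta_X(\bar a,\bar b)
    = \max \bigl\{ d(\bar b,\End(X)\bar a),\ d(\bar a,\End(X)\bar b) \bigr\}.
  \end{gather*}
  This is the Hausdorff distance between $\End(X)\bar a$ and
  $\End(X)\bar b$, so it is a pseudo-metric.
  We call $X$ \emph{weakly oligomorphic} if $(B_X^n,\delta_X)$ is totally
  bounded for every $n$.
\end{dfn}

\subsection{The uniform approximation property}

A Banach space $X$ has the \emph{$\lambda$-bounded approximation property}
($\lambda$-BAP) if for all $\bar a \in B_X^n$ and $\eps > 0$ there is a
finite rank operator $T$ on $X$ with $\|T\| \leq \lambda$ and
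$\|T\bar a - \bar a\| \leq \eps$.
It has the \emph{$\lambda$-uniform approximation property}
($\lambda$-UAP) if, in addition, the rank of $T$ can be bounded in terms
of $n$ and $\eps$ alone.
It has the \emph{UAP} if this holds for some $\lambda$.
(One often asks for $T\bar a = \bar a$, which changes $\lambda$ by an
arbitrarily small amount.)

\begin{lem}
  \label{lem:UAP}
  A Banach space with the $1$-UAP is weakly oligomorphic.
\end{lem}
\begin{proof}
  Fix $n$ and $\eps$.
  For each $\bar a \in B_X^n$ choose a contraction $T$ of bounded rank
  with $\|T\bar a - \bar a\| \leq \eps$, and consider the pair
  $(TX,T\bar a)$.
  Normed spaces of bounded dimension, with a distinguished $n$-tuple in
  the unit ball, form a compact family.
  We can therefore divide $B_X^n$ into finitely many classes so that
  whenever $\bar a$ and $\bar a'$ lie in the same class there is a linear
  map $J\colon TX \to T'X$ with $\|J\| \leq 1+\eps$ and
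  $\|JT\bar a - T'\bar a'\| \leq \eps$.
  The contraction $JT/(1+\eps)$ then sends $\bar a$ to within $3\eps$ of
  $\bar a'$.
  By symmetry $\delta_X(\bar a,\bar a') \leq 3\eps$.
\end{proof}

We shall use two classical results.
A reflexive space with the approximation property has the $1$-BAP
(Grothendieck, see \cite[Chapter~VIII]{DU}).
If an ultrapower $X^\cU$ is reflexive then $(X^\cU)^* = (X^*)^\cU$
\cite{Heinrich}.
In that case every finite rank operator on $X^\cU$ is an ultraproduct of
operators on $X$ of bounded rank.
Recall also that $\|[T_k]\| = \lim_\cU \|T_k\|$ for any ultraproduct of
operators.

\begin{fct}[\cite{LT76,Heinrich}]
  \label{fct:Metric}
  A superreflexive space with the UAP has the $1$-UAP.
\end{fct}
\begin{proof}
  Otherwise there are $n$, $\eps > 0$ and $\bar a_k \in B_X^n$ such that
  every contraction of rank at most $k$ moves $\bar a_k$ by more than
  $\eps$.
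  Let $\cU$ be a free ultrafilter on $\bN$.
  The space $X^\cU$ is reflexive, and has the $\lambda$-BAP if $X$ has the
  $\lambda$-UAP, so it has the $1$-BAP.
  Take a finite rank contraction moving $[\bar a_k]$ by less than $\eps$,
  write it as $[T_k]$ with $T_k$ of bounded rank, and consider
  $T_k/\max\{1,\|T_k\|\}$ to get a contradiction.
\end{proof}

\subsection{Asymptotically Hilbertian spaces}

The contractions in Lemma~\ref{lem:UAP} have finite rank.
At the other extreme, one may use finite rank perturbations of the
identity, and these require no approximation property.

\begin{lem}
  \label{lem:AsympHilbert}
  Let $p_j \to 2$ and $k_j \in \bN$.
  Then every closed subspace $X$ of
  $W = \bigl( \bigoplus_j \ell_{p_j}^{k_j} \bigr)_2$ is weakly
  oligomorphic.
\end{lem}
\begin{proof}
  Let $\cU$ be a free ultrafilter on $\bN$, and let $H \subseteq X^\cU$
  consist of the classes of sequences tending weakly to zero along $\cU$.
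  Since $X$ is reflexive, $X^\cU = X \oplus H$.
  Members of $H$ can be represented by sequences in $W$ which vanish on any
  given finite set of summands.
  It follows that the sum $X \oplus H$ is an $\ell_2$-sum and, by
  Clarkson's inequalities, that $H$ satisfies the parallelogram law
  (compare \cite[Section~3]{HR16}).
  In particular $X^\cU$ is reflexive.

  Assume that $\bar a_k \in B_X^n$, $k \in \bN$, are pairwise at
  $\delta_X$-distance at least $\eps > 0$.
  Passing to a subsequence, we may assume that $\bar a_k$ converges weakly
  to some $\bar a$, and that the norm of each linear combination of
  $\bar a_k - \bar a$ converges.
  Then $\bar h = [\bar a_{2k} - \bar a]$ and
  $\bar h' = [\bar a_{2k+1} - \bar a]$ are tuples in $H$ with the same
  Gram matrix.
  So $R\bar h = \bar h'$ for an orthogonal operator $R$ on $H$ such that
  $R - \id$ has finite rank.

  The isometry $\id_X \oplus R$ of $X^\cU$ is a finite rank perturbation
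  of the identity, and is therefore an ultraproduct $[T_k]$.
  Along $\cU$ we have $\|T_k\| \to 1$ and
  $\|T_k \bar a_{2k} - \bar a_{2k+1}\| \to 0$.
  Arguing likewise with $R^{-1}$ we get
  $\delta_X(\bar a_{2k},\bar a_{2k+1}) \to 0$ along $\cU$, a contradiction.
\end{proof}

\begin{fct}[\cite{CGJ}; see also \cite{Sz78}]
  \label{fct:NoAP}
  There are $p_j \to 2$ and $k_j \in \bN$ such that
  $\bigl( \bigoplus_j \ell_{p_j}^{k_j} \bigr)_2$ has a closed subspace
  without the approximation property.
\end{fct}

\subsection{Nakano spaces}

Let $X = L_{p(\cdot)}(\Omega,\mu)$ be a separable Nakano space, with
$p\colon \Omega \to [1,r]$, and write $L_1 = L_1[0,1]$.
Let $X(L_1)$ be the Banach lattice of measurable functions
$f\colon \Omega \to L_1$ for which
\begin{gather*}
  \Theta(f) = \int \|f(\omega)\|_1^{p(\omega)} \, d\mu
\end{gather*}
is finite, with unit ball $\{\Theta \leq 1\}$.
It is separable.
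The functions with values in the constants form a sublattice isometric
to $X$, and integration over $[0,1]$ is a positive contractive projection
onto it.
As in \cite{Nakano}, a density change on $\Omega$ only alters the
presentation of $X(L_1)$.

\begin{prp}
  \label{prp:Nakano}
  The Banach lattice $X(L_1)$ is weakly oligomorphic.
\end{prp}
\begin{proof}
  Fix $n$ and $\eps > 0$.
  The lattice $L_1$ is $\aleph_0$-categorical \cite{BBH}, so there are
  $\bar c_1,\ldots,\bar c_m \in B_{L_1}^n$ such that every tuple in
  $B_{L_1}^n$ is at distance less than $\eps$ from the
  $\Aut(L_1)$-orbit of one of them (see Fact~\ref{fct:RN} below).
  We may take them to be tuples of step functions.
  Let $0 < \eta < 1/(mr)$, and divide $[1,r]$ into at most $r/\eta$
  intervals of length at most $\eta$.

  Let $\bar a$ be an $n$-tuple in the unit ball of $X(L_1)$.
  After a density change, $\|\bar a(\omega)\|$ is the characteristic
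  function of a set $S$, and $\mu(S) \leq n$.
  After applying a countably valued measurable field of automorphisms of
  $L_1$, each $\bar a(\omega)$, $\omega \in S$, is within $\eps$ of some
  $\bar c_l$.
  Partition $S$ into cells $A_j$, $j \in J$, according to this index $l$
  and to the interval containing $p(\omega)$.
  The set $J$ does not depend on $\bar a$, and $|J| \leq mr/\eta$.
  Write $\bar c^{\,j}$ for the tuple attached to $j$, and $s_j$ for the
  left end of the interval.
  Let $J_0 = \{j\colon \mu(A_j) \geq \eta^2\}$.
  The remaining cells have total measure at most $mr\eta$.

  We classify $\bar a$ by $J_0$ and by the integer parts of
  $\log_{1+\eta} \mu(A_j)$, $j \in J_0$.
  There are finitely many classes.
  Let $\bar a'$, with its own $\mu'$, $\Theta'$ and $A_j'$, be in the
  class of $\bar a$.
  For $j \in J_0$ give $A_j$ its normalised measure.
  For each interval $I \subseteq [0,1]$ the measure algebras of
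  $A_j \times I$ and of $I$ are separable, atomless and of the same mass,
  hence isomorphic.
  So there is a lattice isometry $\theta_j\colon L_1(A_j;L_1) \to L_1$
  sending the constant function $\bar c^{\,j}$ to $\bar c^{\,j}$.
  Define $Tf$ to be $\theta_j(f|_{A_j})$ at each point of $A_j'$,
  $j \in J_0$, and zero elsewhere.
  Then $T$ respects the lattice operations, and
  $\|T\bar a(\omega) - \bar a'(\omega)\| \leq 2\eps$ on these cells, whereby
  \begin{gather*}
    \|T\bar a - \bar a'\| \leq 2n\eps + (mr\eta)^{1/r}.
  \end{gather*}

  It remains to estimate $\|T\|$.
  Let $\Theta(f) \leq 1$, and let $t_j$ be the mean of $\|f(\omega)\|_1$
  on $A_j$, which is also the norm of the value of $Tf$ on $A_j'$.
  We have $t^s \leq t^{s'} + \eta$ whenever $t \geq 0$ and
  $1 \leq s \leq s' \leq s+\eta$, so Jensen's inequality gives
  \begin{gather*}
    \mu(A_j)\, t_j^{s_j}
    \leq \int_{A_j} \|f(\omega)\|_1^{p(\omega)} \, d\mu + \eta\,\mu(A_j).
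  \end{gather*}
  In particular $t_j \leq 2\eta^{-2}$, and therefore
  \begin{gather*}
    \Theta'(Tf)
    \leq (2\eta^{-2})^\eta \sum_{j \in J_0} \mu'(A_j')\, t_j^{s_j}
    \leq (2\eta^{-2})^\eta (1+\eta)(1+n\eta) =: \kappa.
  \end{gather*}
  Thus $T/\kappa$ is a homomorphism, and by symmetry
  \begin{gather*}
    \delta_{X(L_1)}(\bar a,\bar a')
    \leq 2n\eps + (mr\eta)^{1/r} + (\kappa - 1).
  \end{gather*}
  The last two terms tend to zero with $\eta$.
\end{proof}

\section{Categoricity and amalgamation}
\label{sec:Amalgamation}

Structures are viewed in continuous logic through their unit balls, as in
\cite{Nakano}.
All we need from the logic is the Ryll-Nardzewski Theorem, which may be
taken as a definition.

\begin{fct}[{\cite[Theorem~12.10 and Corollary~12.11]{BBHU}}]
  \label{fct:RN}
  A separable structure $M$ is $\aleph_0$-categorical if and only if the
  pseudo-metric $\inf_{u \in \Aut(M)} \|u\bar a - \bar b\|$ is totally
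  bounded on $B_M^n$ for every $n$.
\end{fct}

\begin{dfn}
  An \emph{amalgamation class} is a category whose objects are separable
  structures of one kind, possibly carrying additional data, and whose
  arrows are certain embeddings, such that:
  \begin{enumerate}
  \item There is an object, with underlying structure $\{0\}$, which has an
    arrow into every object.
  \item For any arrows $f_i\colon A_0 \to A_i$, $i = 1,2$, there are arrows
    $g_i\colon A_i \to C$ with $g_1f_1 = g_2f_2$.
  \item For any chain of arrows $A_0 \to A_1 \to \cdots$ there are an object
    $A_\infty$ and compatible arrows $A_k \to A_\infty$ whose images have
    dense union.
  \end{enumerate}
  For $\bar a \in A^n$ and $\bar b \in B^n$ let
  \begin{gather*}
    \rho(A,\bar a;B,\bar b)
    = \inf \bigl\{ \|f\bar a - g\bar b\| \colon
    f\colon A \to C \text{ and } g\colon B \to C \text{ are arrows} \bigr\}.
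  \end{gather*}
  By the first two conditions this is a finite pseudo-metric.
  The class is \emph{precompact} if, for each $n$, it is totally bounded on
  the pairs $(A,\bar a)$ with $\bar a \in B_A^n$.
\end{dfn}

The objects need not be finitely generated, and the additional data need
not be expressible in a countable language.

\begin{thm}
  \label{thm:Generic}
  A precompact amalgamation class has a family of objects, called
  \emph{generic}, with the following properties.
  \begin{enumerate}
  \item Every object has an arrow into a generic one.
  \item If $M$ and $M'$ are generic and $\rho(M,\bar a;M',\bar b) < \eps$,
    then there is an isomorphism of structures $u\colon M \to M'$ with
    $\|u\bar a - \bar b\| < \eps$.
  \end{enumerate}
  In particular, all generic objects have the same underlying structure,
  and it is $\aleph_0$-categorical.
\end{thm}
\begin{proof}
  The two items are Lemmas~\ref{lem:Exist} and~\ref{lem:Homog}.
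  For the last assertion apply the second item to empty tuples, and then
  to $M = M'$, using precompactness and Fact~\ref{fct:RN}.
\end{proof}

\section{Retracts of separably categorical structures}
\label{sec:Retracts}

Fix a separable structure $X$.
We consider structures equipped with a list of the homomorphisms into $X$
which are deemed admissible, and only allow embeddings along which
admissible homomorphisms extend.

\begin{dfn}
  An object of $\cK_X$ is a pair $(V,\cA)$, where $V$ is a separable
  structure and $\cA$ is a non-empty set of homomorphisms $V \to X$ such
  that
  \begin{gather*}
    \End(X) \circ \cA \subseteq \cA,
    \qquad
    \|v\| = \sup_{\varphi \in \cA} \|\varphi v\| \quad \text{for all } v \in V.
  \end{gather*}
  An arrow $(V,\cA) \to (W,\cB)$ is a homomorphism $f\colon V \to W$ such
  that $\cB \circ f = \cA$.
  It is necessarily an embedding.
\end{dfn}

\begin{lem}
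  \label{lem:Join}
  Let $(V_1,\cA_1)$ and $(V_2,\cA_2)$ be objects.
  Let $R \subseteq \cA_1 \times \cA_2$ project onto both factors and be
  invariant under the diagonal action of $\End(X)$.
  Then there are arrows $g_i\colon (V_i,\cA_i) \to (W,\cB)$ such that
  \begin{gather*}
    \|g_1v_1 - g_2v_2\|
    = \sup_{(\varphi_1,\varphi_2) \in R} \|\varphi_1v_1 - \varphi_2v_2\|
    \qquad \text{for all } v_i \in V_i.
  \end{gather*}
\end{lem}
\begin{proof}
  Define $g_i\colon V_i \to \ell_\infty(R;X)$ by
  $g_iv = (\varphi_iv)_{(\varphi_1,\varphi_2) \in R}$.
  Let $W$ be the closed substructure generated by the two images, which is
  separable, and let $\cB = \{e_r\colon r \in R\}$, where
  $e_r\colon W \to X$ is evaluation at $r$.
  For $T \in \End(X)$ the homomorphisms $Te_r$ and $e_{Tr}$ agree on the
  generators of $W$, so they are equal.
  Thus $(W,\cB)$ is an object.
  Finally, $\cB \circ g_i = \cA_i$ since $R$ projects onto $\cA_i$.
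\end{proof}

\begin{prp}
  \label{prp:KX}
  The category $\cK_X$ is an amalgamation class.
  If $X$ is weakly oligomorphic then it is precompact.
\end{prp}
\begin{proof}
  The object $(\{0\},\{0\})$ has an arrow into every object.
  To amalgamate $f_1$ and $f_2$, apply Lemma~\ref{lem:Join} to
  $R = \{(\varphi_1,\varphi_2)\colon \varphi_1f_1 = \varphi_2f_2\}$.
  This set projects onto both factors because
  $\cA_1 \circ f_1 = \cA_2 \circ f_2$.

  Given a chain of objects $(V_k,\cA_k)$, let $V_\infty$ be the completion
  of its union, and let $\cA_\infty$ consist of the homomorphisms whose
  restriction to $V_k$ is in $\cA_k$ for all $k$.
  Each member of $\cA_k$ extends, step by step and then by continuity, to a
  member of $\cA_\infty$.
  Hence $\cA_\infty$ computes the norm on a dense subspace of $V_\infty$,
  and so everywhere, and the inclusions are arrows.

  Assume now that $X$ is weakly oligomorphic.
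  Choose a finite $F \subseteq B_X^n$ such that every tuple in $B_X^n$ is
  at $\delta_X$-distance less than $\eps$ from $F$.
  To an object $(V,\cA)$ and a tuple $\bar a \in B_V^n$ associate
  \begin{gather*}
    F' = \{\bar x \in F\colon \delta_X(\bar x,\varphi \bar a) < \eps
    \text{ for some } \varphi \in \cA\}.
  \end{gather*}
  Since $\cA\bar a$ is a union of sets $\End(X)\varphi\bar a$, each point of
  either of the sets $\cA\bar a$ and $\End(X)F'$ is at distance less than
  $\eps$ from the other.
  So if $(V_1,\cA_1,\bar a_1)$ and $(V_2,\cA_2,\bar a_2)$ have the same
  $F'$, then
  \begin{gather*}
    R = \{(\varphi_1,\varphi_2)\colon
    \|\varphi_1\bar a_1 - \varphi_2\bar a_2\| \leq 2\eps\}
  \end{gather*}
  projects onto both factors.
  It is invariant since the members of $\End(X)$ are contractions.
  By Lemma~\ref{lem:Join}, $\rho(V_1,\bar a_1;V_2,\bar a_2) \leq 2\eps$.
  There are only finitely many possibilities for $F'$, so we are done.
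\end{proof}

Recall that a Banach space is \emph{almost transitive} if its isometry
group has a dense orbit on the unit sphere.

\begin{thm}
  \label{thm:Retract}
  A separable structure $X$ is a retract of an $\aleph_0$-categorical
  structure if and only if it is weakly oligomorphic.
  For Banach spaces, the $\aleph_0$-categorical space can then be chosen
  almost transitive.
\end{thm}
\begin{proof}
  Let $X$ be a retract of $M$ through $i$ and $P$.
  For $u \in \Aut(M)$ both $Pui$ and $Pu^{-1}i$ belong to $\End(X)$, so
  $\delta_X(\bar a,\bar b) \leq \|ui\bar a - i\bar b\|$.
  If $M$ is $\aleph_0$-categorical then $X$ is weakly oligomorphic by
  Fact~\ref{fct:RN}.

  Conversely, let $X \neq \{0\}$ be weakly oligomorphic.
  The pair $(X,\End(X))$ is an object of $\cK_X$.
  By Proposition~\ref{prp:KX} and Theorem~\ref{thm:Generic} it has an arrow
  $i$ into a generic object $(M,\cB)$, and $M$ is $\aleph_0$-categorical.
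  Since $\cB \circ i = \End(X)$ contains the identity, there is
  $P \in \cB$ with $Pi = \id_X$.

  For Banach spaces, composing with rank one contractions we see that
  $\cB a$ is dense in $B_X$ for every unit vector $a \in M$.
  By Lemma~\ref{lem:Join}, any two unit vectors are at $\rho$-distance
  zero, and we conclude by the second item of Theorem~\ref{thm:Generic}.
\end{proof}

This may be compared with Lusky's theorem \cite{Lusky} that \emph{every}
separable space is $1$-complemented in a separable almost transitive one.
It is the passage from single vectors to tuples which restricts $X$.

\begin{cor}
  \label{cor:UAP}
  Let $X$ be a separable Banach space.
  \begin{enumerate}
  \item If $X$ has the $\lambda$-BAP for some $\lambda$, and is isomorphic
    to a complemented subspace of an $\aleph_0$-categorical space, then $X$
    has the UAP.
  \item If $X$ has the $1$-BAP, then it is a retract of an
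    $\aleph_0$-categorical space if and only if it has the $1$-UAP.
  \item If $X$ is superreflexive and has the approximation property, then
    the following are equivalent: $X$ has the UAP; $X$ is a retract of an
    $\aleph_0$-categorical space; $X$ is isomorphic to a complemented
    subspace of an $\aleph_0$-categorical space.
  \end{enumerate}
\end{cor}
\begin{proof}
  Let $M$ be $\aleph_0$-categorical, and let $i\colon X \to M$ and
  $P\colon M \to X$ be operators with $Pi = \id_X$, $\|i\| \leq 1$ and
  $\|P\| \leq \kappa$.
  Fix $n$ and $\eps$.
  By Fact~\ref{fct:RN} there is a finite $F \subseteq B_X^n$ such that for
  each $\bar a \in B_X^n$ we have $\|ui\bar a - i\bar b\| \leq \eps$ for
  some $\bar b \in F$ and $u \in \Aut(M)$.
  Let $T$ be a finite rank operator on $X$, $\|T\| \leq \lambda$, moving
  every member of $F$ by at most $\eps$.
  Then $S = Pu^{-1}i\,T\,Pui$ has rank at most that of $T$, and
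  \begin{gather*}
    \|S\| \leq \kappa^2\lambda,
    \qquad
    \|S\bar a - \bar a\| \leq \kappa(\kappa\lambda + 2)\eps.
  \end{gather*}
  So $X$ has the $\kappa^2\lambda$-UAP.
  This proves the first item, as well as one direction of the second.
  The other direction follows from Lemma~\ref{lem:UAP} and
  Theorem~\ref{thm:Retract}.
  The third item follows from the first two, by Grothendieck's theorem and
  Fact~\ref{fct:Metric}.
\end{proof}

For example, separable reflexive Orlicz spaces have the UAP \cite{LT76}.
So do weak Hilbert spaces \cite{JP}, such as the $2$-convexified Tsirelson
space, which contains no $\ell_p$.
These spaces are superreflexive, and are therefore retracts of
$\aleph_0$-categorical spaces.
In contrast, the Schatten class $S_p$ has a basis but fails the UAP for
$80 < p < \infty$ \cite{Sz84}, so it is not isomorphic to a complemented
subspace of any $\aleph_0$-categorical space.

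The approximation property cannot be dropped from the hypotheses of
Corollary~\ref{cor:UAP}:

\begin{cor}
  There is an almost transitive $\aleph_0$-categorical Banach space which
  fails the approximation property.
\end{cor}
\begin{proof}
  By Lemma~\ref{lem:AsympHilbert} and Theorem~\ref{thm:Retract}, the space
  given by Fact~\ref{fct:NoAP} is complemented in an almost transitive
  $\aleph_0$-categorical space.
  The approximation property passes to complemented subspaces.
\end{proof}

\begin{cor}
  Every separable Nakano space with bounded exponent is isometric to a
  sublattice of an $\aleph_0$-categorical Banach lattice, onto which there
  is a positive contractive projection.
\end{cor}
\begin{proof}
  By Proposition~\ref{prp:Nakano} and Theorem~\ref{thm:Retract}, $X(L_1)$
  is a retract of an $\aleph_0$-categorical lattice.
  Compose the retraction with the projection of $X(L_1)$ onto $X$.
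\end{proof}

\begin{rmk*}
  For a non-zero Banach space $X$, every separable space $V$ becomes an
  object of $\cK_X$ when equipped with all the contractions $V \to X$.
  Our space $M$ thus contains every separable Banach space.
  We do not know whether it can be replaced with a superreflexive one
  whenever $X$ is superreflexive.
  The next section does this for complemented subspaces of $L_p$.
\end{rmk*}

\section{Perturbations of the $L_p$ norm}
\label{sec:Renorm}

Fix $1 < p < \infty$ and $K \geq 1$.
An \emph{$L_p$-space} is here a separable Banach lattice $L_p(\mu)$,
possibly with atoms, and an \emph{$L_p$-embedding} is a lattice embedding
of such spaces which is isometric for $\|\cdot\|_p$.

\subsection{Conditional expectations}

\begin{fct}
  \label{fct:Lp}
  \begin{enumerate}
  \item For each $L_p$-embedding $f\colon A \to B$ there is a unique linear
    contraction $f^\sharp\colon B \to A$ with $f^\sharp f = \id_A$.
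    It is positive, and $(gf)^\sharp = f^\sharp g^\sharp$.
  \item Given $L_p$-embeddings $f_i\colon A_0 \to A_i$, $i = 1,2$, there
    are $L_p$-embeddings $g_i\colon A_i \to C$ such that
    \begin{gather*}
      g_1f_1 = g_2f_2, \qquad
      g_2^\sharp g_1 = f_2f_1^\sharp, \qquad
      g_1^\sharp g_2 = f_1f_2^\sharp.
    \end{gather*}
  \item For all $m$ and $\eta > 0$ there is $D$ with the following
    property.
    Given $x_1,\ldots,x_m \in B_A$ and
    $\varphi_1,\ldots,\varphi_m \in B_{A^*}$, there is an $L_p$-embedding
    $j\colon \ell_p^d \to A$, $d \leq D$, such that $P = jj^\sharp$
    satisfies $\|Px_i - x_i\| \leq \eta$ and
    $\|\varphi_iP - \varphi_i\| \leq \eta$ for all $i$.
  \end{enumerate}
\end{fct}
\begin{proof}
  These are standard; compare \cite{BBH}.
  After density changes, a non-zero $L_p$-embedding $f\colon A \to B$ has
  the form $L_p(\Omega_0) \to L_p(\Omega) \oplus_p B'$, induced by a measure
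  preserving map $\Omega \to \Omega_0$ of standard probability spaces.
  For $f^\sharp$ take restriction to $\Omega$ followed by conditional
  expectation.
  It is unique because $\varphi f^\sharp$ must be the unique norming
  functional of $fa$ whenever $\varphi$ norms $a$.

  For the second item write $A_i = L_p(\Omega_i) \oplus_p A_i'$ in this
  way, and let
  $C = L_p(\Omega_1 \times_{\Omega_0} \Omega_2) \oplus_p A_1' \oplus_p A_2'$,
  with the relatively independent measure on the fibre product.
  If $A_0 = \{0\}$ take $C = A_1 \oplus_p A_2$.

  For the third, let $h = \sum |x_i| + \sum |\varphi_i|^{1/(p-1)}$.
  After the density change which turns $h$ into a characteristic function,
  the $x_i$ and $\varphi_i$ are bounded by $1$ and supported on a set of
  measure at most $(2m)^p$.
  Partition this set into boundedly many cells, on each of which they all
  oscillate by at most $\eta(2m)^{-p}$, and let $P$ be the associated
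  conditional expectation.
\end{proof}

\subsection{An averaging argument}

\begin{dfn}
  An object of $\cK_{p,K}$ is a pair $(A,N)$, where $A$ is an $L_p$-space
  and $N$ is a norm on $A$ with $\|\cdot\|_p \leq N \leq K\|\cdot\|_p$.
  Its underlying structure is the Banach space $(A,N)$.
  An arrow $(A,N) \to (A',N')$ is an $L_p$-embedding $f$ such that both $f$
  and $f^\sharp$ are contractions with respect to $N$ and $N'$.

  In the lattice version of $\cK_{p,K}$ we require $N$ to be a lattice
  norm, and the underlying structure is the Banach lattice $(A,N)$.
\end{dfn}

A finite rank conditional expectation need not be nearly contractive for
$N$.
The point of the next lemma is that this can be achieved on average, with
bounds which do not depend on $N$.

\begin{lem}
  \label{lem:Average}
  For all $n$ and $\eps > 0$ there are $L$ and $D$ with the following
  property.
  For every object $(A,N)$ and every $n$-tuple $\bar a$ in its unit ball
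  there are $L_p$-embeddings $j_k\colon \ell_p^{d_k} \to A$, $k < L$, with
  $d_k \leq D$, such that the projections $P_k = j_kj_k^\sharp$ satisfy
  $\|P_k\bar a - \bar a\|_p \leq \eps$ and
  \begin{gather*}
    \frac{1}{L} \sum_{k<L} N(P_kx) \leq (1+\eps) N(x)
    \qquad \text{for all } x \in A.
  \end{gather*}
\end{lem}
\begin{proof}
  Let $\gamma = \eps/(3K)$.
  By uniform convexity there is $c = c(p,\gamma) > 0$ such that for $y,z$
  in the unit ball of any $L_p$-space:
  \begin{gather*}
    \|y-z\|_p \geq \gamma
    \quad \Longrightarrow \quad
    \bigl\| \tfrac{y+z}{2} \bigr\|_p \leq \max\{\|y\|_p,\|z\|_p\} - c.
  \end{gather*}
  Fix $L \geq 12K/(c\eps)$ and $\eta = \min\{1/L,\, c/2,\, \eps/6\}$.

  We choose $P_0,\ldots,P_L$ successively by Fact~\ref{fct:Lp}(iii), each
  moving $\bar a$ by at most $\eps$.
  Once $P_k$ is chosen, take a finite set $\Phi_k$ of functionals on $A$,
  of norm at most one with respect to $N$, such that
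  \begin{gather*}
    N(y) \leq \max_{\varphi \in \Phi_k} \varphi(y) + \eta
    \qquad \text{for } y \in P_kA,\ \|y\|_p \leq 1.
  \end{gather*}
  Its size can be bounded in terms of $d_k$, $K$ and $\eta$, and its members
  have norm at most $K$ with respect to $\|\cdot\|_p$.
  We require of $P_{k+1}$ that, in norms computed from $\|\cdot\|_p$:
  \begin{gather*}
    \|\varphi P_{k+1} - \varphi\| \leq \eta \quad (\varphi \in \Phi_k),
    \qquad
    \|P_kP_{k+1} - P_k\| \leq \eta.
  \end{gather*}
  For the latter it suffices to approximate the $d_k$ coordinate
  functionals of $j_k^\sharp$ to within $\eta/d_k$.
  By induction all the $d_k$ are bounded in terms of $n$, $\eps$, $p$ and
  $K$.

  Let $N(x) \leq 1$, and put $x_k = P_kx$ and $t_k = \|x_k\|_p \leq 1$.
  We have $P_kx_k = x_k$ and $\|P_kx_{k+1} - x_k\|_p \leq \eta$, whereby
  \begin{gather*}
    t_{k+1} \geq t_k - \eta,
    \qquad
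    \bigl\| \tfrac{x_k + x_{k+1}}{2} \bigr\|_p \geq t_k - \tfrac{\eta}{2}.
  \end{gather*}
  Call $k < L$ \emph{bad} if $\|x_{k+1} - x_k\|_p \geq \gamma$.
  In this case $t_{k+1} \geq t_k + c/2$, by the choice of $c$.
  If there are $b$ bad indices then
  $1 \geq t_L - t_0 \geq bc/2 - L\eta$, so $b \leq 4/c$.

  For bad $k$ we merely note that $N(x_k) \leq K$.
  For any other $k < L$ and a suitable $\varphi \in \Phi_k$:
  \begin{align*}
    N(x_k)
    & \leq \varphi(x_k) + \eta
    \leq \varphi(x_{k+1}) + K\gamma + \eta \\
    & \leq \varphi(x) + K\gamma + 2\eta
    \leq 1 + \tfrac{2}{3}\eps.
  \end{align*}
  The average is thus at most $1 + \frac{2}{3}\eps + \frac{4K}{cL} \leq 1+\eps$.
\end{proof}

\subsection{The generic norm}

\begin{lem}
  \label{lem:Glue}
  Let $(A_1,N_1)$ and $(A_2,N_2)$ be objects, and let
  $g_i\colon A_i \to C$ be $L_p$-embeddings.
  Assume that $g_2^\sharp g_1$ and $g_1^\sharp g_2$ are contractions with
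  respect to $N_1$ and $N_2$.
  Then there is an object $(C,N)$ for which $g_1$ and $g_2$ are arrows.
\end{lem}
\begin{proof}
  Let $N(x) = \max\bigl\{ \|x\|_p,\ N_1(g_1^\sharp x),\ N_2(g_2^\sharp x) \bigr\}$,
  replacing $x$ with $|x|$ on the right in the lattice version.
  Then $\|\cdot\|_p \leq N \leq K\|\cdot\|_p$, and each $g_i^\sharp$ is a
  contraction.
  The assumption gives $N(g_ia) = N_i(a)$ for $a \in A_i$.
\end{proof}

\begin{prp}
  \label{prp:KpK}
  Both versions of $\cK_{p,K}$ are precompact amalgamation classes.
\end{prp}
\begin{proof}
  The zero space has an arrow into every object.
  Amalgamation follows from Fact~\ref{fct:Lp}(ii) and Lemma~\ref{lem:Glue},
  since $f_2f_1^\sharp$ and $f_1f_2^\sharp$ are contractions when $f_1$ and
  $f_2$ are arrows.
  The completed union $A_\infty$ of a chain is an $L_p$-space by Kakutani's
  theorem, and the norms $N_k$ extend to it by continuity.
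  If $f\colon A_k \to A_\infty$ is the inclusion, then $f^\sharp$ restricts
  on each $A_l$, $l \geq k$, to the corresponding map $A_l \to A_k$, by
  uniqueness.
  So $f$ is an arrow.

  For precompactness fix $n$ and $\eps$, and apply
  Lemma~\ref{lem:Average} to each triple $(A,N,\bar a)$.
  Record, for each $k < L$, the dimension $d_k$, the norm $N \circ j_k$ on
  $\ell_p^{d_k}$, and the tuple $j_k^\sharp \bar a$.
  These data range over a compact set.
  We can therefore divide the triples into finitely many classes so that
  whenever $(A,N,\bar a)$ and $(A',N',\bar a')$ are in the same class, for
  all $k < L$:
  \begin{gather*}
    d_k = d_k', \qquad
    \frac{N \circ j_k}{1+\eps} \leq N' \circ j_k' \leq (1+\eps)\, N \circ j_k,
    \qquad
    \|j_k^\sharp \bar a - (j_k')^\sharp \bar a'\|_p \leq \eps.
  \end{gather*}

  Consider two such triples.
  For $k < L$ let $g_k\colon A \to C_k$ and $g_k'\colon A' \to C_k$
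  amalgamate $j_k$ and $j_k'$ as in Fact~\ref{fct:Lp}(ii).
  Let $g_L$ and $g_L'$ be the inclusions into $C_L = A \oplus_p A'$.
  Put $\theta = (1+\eps)^{-2}$, $w_k = \theta/L$ for $k < L$, and
  $w_L = 1-\theta$.
  Define $L_p$-embeddings of $A$ and $A'$ into
  $C = \bigl( \bigoplus_{k \leq L} C_k \bigr)_p$ by
  \begin{gather*}
    gx = (w_k^{1/p} g_kx)_{k \leq L},
    \qquad
    g'x = (w_k^{1/p} g_k'x)_{k \leq L}.
  \end{gather*}
  The map $(y_k) \mapsto \sum w_k^{1-1/p} g_k^\sharp y_k$ is a left inverse
  of $g$, and is contractive by H\"older's inequality, so it is $g^\sharp$.
  The same goes for $g'$.
  Hence
  \begin{gather*}
    (g')^\sharp g
    = \sum_{k \leq L} w_k\, (g_k')^\sharp g_k
    = \frac{\theta}{L} \sum_{k<L} j_k' j_k^\sharp,
    \intertext{and by Lemma~\ref{lem:Average}:}
    N'\bigl( (g')^\sharp gx \bigr)
    \leq \frac{\theta(1+\eps)}{L} \sum_{k<L} N(P_kx)
    \leq N(x).
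  \end{gather*}
  Symmetrically, $g^\sharp g'$ is a contraction.
  By Lemma~\ref{lem:Glue}, $g$ and $g'$ are arrows into a common object.

  For $k < L$ we have $g_kj_k = g_k'j_k'$, so
  $\|g_k\bar a - g_k'\bar a'\|_p \leq 3\eps$.
  For $k = L$ this distance is at most $2$, and $w_L \leq 2\eps$.
  We conclude that
  \begin{gather*}
    \rho(A,\bar a;A',\bar a')
    \leq K \|g\bar a - g'\bar a'\|_p
    \leq K \bigl( (3\eps)^p + 2^{p+1}\eps \bigr)^{1/p},
  \end{gather*}
  which tends to zero with $\eps$.
\end{proof}

\begin{thm}
  \label{thm:Renorm}
  There is an object $(M,N)$ of $\cK_{p,K}$ which is $\aleph_0$-categorical
  as a Banach space, is isomorphic to $L_p[0,1]$, and contains an isometric
  $1$-complemented copy of every object of $\cK_{p,K}$.

  In the lattice version $(M,N)$ is $\aleph_0$-categorical as a Banach
  lattice, and every object is isometric to a sublattice of it which is the
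  range of a positive contractive projection.
\end{thm}
\begin{proof}
  By Proposition~\ref{prp:KpK} and Theorem~\ref{thm:Generic} there is a
  generic object $(M,N)$ receiving an arrow from
  $(L_p[0,1],\|\cdot\|_p)$, and it is $\aleph_0$-categorical.
  The $L_p$-space $M$ is not purely atomic, so it is isomorphic to
  $L_p[0,1]$.
  Any other object has an arrow $f$ into some generic object, whose
  underlying structure is again $(M,N)$, and $ff^\sharp$ is the required
  projection.
\end{proof}

\begin{cor}
  Every Banach space isomorphic to a complemented subspace of $L_p[0,1]$
  is a retract of an $\aleph_0$-categorical space isomorphic to $L_p[0,1]$.
  In particular, every separable space isomorphic to a Hilbert space is a
  retract of an $\aleph_0$-categorical renorming of $\ell_2$.
\end{cor}
\begin{proof}
  If $X \oplus Z$ is isomorphic to $L_p[0,1]$, then $X \oplus_1 Z$ is
  isometric to an object of $\cK_{p,K}$ for some $K$.
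\end{proof}

\begin{cor}
  For every $K > 1$ there is a uniformly convex $\aleph_0$-categorical
  Banach lattice, at Banach-Mazur distance at most $K$ from $L_p[0,1]$, in
  which the formula $\|x+y\|$ has the order property and the independence
  property.
  Its underlying Banach space is $\aleph_0$-categorical and unstable.
\end{cor}
\begin{proof}
  Work in the lattice version of $\cK_{p,K}$, but give the underlying
  structure of $(A,N)$ the norm
  $N^\flat(x) = \bigl( N(x)^p + \|x\|_p^p \bigr)^{1/p}$.
  Arrows are still embeddings, and $N \leq N^\flat \leq 2N$, so this is
  still a precompact amalgamation class.
  Thus $(M,N^\flat)$ is $\aleph_0$-categorical for generic $M$, and so is
  its reduct to the language of Banach spaces.
  The norm $N^\flat$ is uniformly convex, since $N^p$ is convex and
  $\|\cdot\|_p^p$ is uniformly convex on bounded sets.

  The lattice $M$ is atomless.
  Indeed, let $e > 0$ in $M$, and let $g\colon M \to M \oplus_p M$ be the
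  normalised diagonal embedding.
  By Lemma~\ref{lem:Glue}, applied with $g_1 = g_2 = g$, it is an arrow
  for a suitable norm, and $ge$ is the sum of two disjoint non-zero
  positive elements.
  By genericity (Definition~\ref{dfn:Generic}) there are
  $c_k \in M$ with $c_k \wedge (e - c_k) \to 0$ such that $c_k$ and
  $e - c_k$ stay bounded away from zero.
  Then $(c_k \vee 0) \wedge e$ has the same properties and lies between $0$
  and $e$, which is impossible if $e$ is an atom.
  So $(M,\|\cdot\|_p)$ is $L_p[0,1]$, and
  $\|\cdot\|_p \leq 2^{-1/p}N^\flat \leq K\|\cdot\|_p$.

  Finally, let $\Gamma$ be the random graph on $\bN$, and define an object
  $(\ell_p,N_\Gamma)$ by
  \begin{gather*}
    N_\Gamma(x) = \max \Bigl\{ \|x\|_p,\
    2^{1/p-1}K \sup_{\{i,j\} \in \Gamma} \bigl( |x_i| + |x_j| \bigr) \Bigr\}.
  \end{gather*}
  For $i \neq j$, the value of $N_\Gamma(e_i+e_j)$ is $2^{1/p}K$ if
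  $\{i,j\} \in \Gamma$, and is a fixed smaller number otherwise.
  So $N_\Gamma^\flat(e_i+e_j)$ also determines whether $\{i,j\} \in \Gamma$.
  This object embeds in $(M,N^\flat)$, and $\Gamma$ has both the order
  property and the independence property.
\end{proof}

\section{Convexity and concavity}
\label{sec:Indices}

It is natural to try to go beyond Theorem~\ref{thm:Renorm} by letting the
distortion $K$ grow slowly with the dimension.
We show that for lattices this is impossible.

For an infinite-dimensional Banach lattice $Y$ let $q(Y)$ be the infimum
of those $q$ for which $Y$ is $q$-concave, and $p(Y)$ the supremum of those
$p$ for which it is $p$-convex.
We use the following facts from \cite[Chapter~1]{LT2}.
A separable lattice with $q(Y) < \infty$ is order continuous, so it is a
lattice of measurable functions and its closed ideals are projection bands.
If moreover $p(Y) > 1$ then $Y$ is superreflexive.
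A lattice is $p$-convex if and only if its dual is concave for the
conjugate exponent.
A lattice which is both $p$-convex and $p$-concave is lattice isomorphic to
some $L_p(\mu)$.

\begin{lem}
  \label{lem:Concave}
  Let $Y$ be a separable Banach lattice with $q = q(Y) < \infty$.
  Assume that $G \leq \Aut(Y)$ has totally bounded orbit space on $B_Y$.
  Then $Y$ is $q$-concave.
\end{lem}
\begin{proof}
  Define
  \begin{gather*}
    N_n(x) = \sup \Bigl\{ \Bigl( \sum_{i<n} \|x_i\|^q \Bigr)^{1/q} \colon
    \Bigl( \sum_{i<n} |x_i|^q \Bigr)^{1/q} \leq |x| \Bigr\}.
  \end{gather*}
  Writing $x_i = u_ix$, where the functions $u_i$ satisfy
  $\sum |u_i|^q \leq 1$, we see that $N_n$ is a lattice norm.
  It is $G$-invariant.
  Let $c_n = \sup_{B_Y} N_n$.
  We have to show that this non-decreasing sequence is bounded, so assume it
  is not.

  For each $r > q$, H\"older's inequality and $r$-concavity give
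  $c_n = O(n^{1/q-1/r})$.
  Hence for every $k \geq 2$ there is $n_k \geq k$ with
  $c_{kn_k} \leq (1+1/k)c_{n_k}$, for otherwise $c_n$ would grow at least
  like a positive power of $n$.
  Let $\cU$ be a free ultrafilter, and put
  \begin{gather*}
    \sigma_m = \lim_{k,\cU} N_{mn_k}/c_{n_k},
    \qquad
    \sigma = \sup_m \sigma_m.
  \end{gather*}
  These are $G$-invariant lattice seminorms, bounded by $\|\cdot\|$ and
  increasing with $m$.
  By the Arzel\`a-Ascoli Theorem on the orbit space, each limit is uniform
  on $B_Y$.
  So $\sup_{B_Y} \sigma_1 = 1$, and $\sigma \neq 0$.
  If $x = \bigl( \sum_{i<l} |x_i|^q \bigr)^{1/q}$ then
  $\sum_i N_n(x_i)^q \leq N_{ln}(x)^q$ for all $n$, whence
  $\sum_i \sigma(x_i)^q \leq \sigma(x)^q$.

  The kernel of $\sigma$ is a $G$-invariant band.
  Let $Z \neq \{0\}$ be its disjoint complement.
  Every sequence of unit vectors in $Z$ has a subsequence which converges
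  in $Z$ after translation by members of $G$.
  It follows that $\sigma \geq \alpha\|\cdot\|$ on $Z$ for some
  $\alpha > 0$.
  But then $N_n \leq \alpha^{-1}\sigma$ on $Z$ for all $n$.
  Since $c_{n_k} \to \infty$, $\sigma$ vanishes on $Z$, a contradiction.
\end{proof}

\begin{thm}
  An infinite-dimensional $\aleph_0$-categorical Banach lattice $Y$ with
  $q(Y) < \infty$ is $q(Y)$-concave and $p(Y)$-convex.

  Consequently, for $1 < p < \infty$, a separable Banach lattice embeds in
  an $\aleph_0$-categorical lattice $Y$ with $p(Y) = q(Y) = p$ if and only
  if it is lattice isomorphic to an $L_p$-space.
\end{thm}
\begin{proof}
  Concavity follows from Lemma~\ref{lem:Concave} and Fact~\ref{fct:RN}.
  For convexity we may assume that $p(Y) > 1$, so $Y$ is superreflexive.
  It then has an equivalent $\Aut(Y)$-invariant norm which is uniformly
  convex and uniformly smooth \cite[Proposition~2.3]{BFGM}.
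  The duality map of this norm is an equivariant uniform homeomorphism
  between the unit spheres of $Y$ and $Y^*$.
  So Lemma~\ref{lem:Concave} applies to $Y^*$ as well, and $Y$ is
  $p(Y)$-convex.

  If $p(Y) = q(Y) = p$, then $Y$ and its sublattices are $p$-convex and
  $p$-concave.
  The converse is the lattice version of Theorem~\ref{thm:Renorm}.
\end{proof}

\begin{rmk*}
  We do not know whether every $\aleph_0$-categorical lattice with
  $q(Y) < \infty$ is lattice isomorphic to one obtained from $\bR$ by
  finitely many direct sums and operations $X \mapsto L_p(X)$.
\end{rmk*}

\appendix
\section{Generic objects}
\label{apx:Generic}

We prove Theorem~\ref{thm:Generic}.
Fix a precompact amalgamation class.
The following properties of $\rho$ are immediate from its definition.
\begin{itemize}
\item If $f\colon A \to B$ is an arrow then
  $\rho(A,\bar a;B,\bar b) \leq \|f\bar a - \bar b\|$.
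\item Omitting coordinates does not increase $\rho$.
\item If $t$ is a linear expression (for lattices, a lattice-linear one),
  then $\|t(\bar a)\|$ is a Lipschitz function of $(A,\bar a)$ with respect
  to $\rho$.
\item For each $n$, the space of all pairs $(A,\bar a)$ with
  $\bar a \in A^n$ is separable, by precompactness and scaling.
\end{itemize}

\begin{dfn}
  \label{dfn:Generic}
  An arrow $e\colon A \to A'$ is \emph{rich} if for every arrow
  $f\colon A \to B$, all finite tuples $\bar a$ in $A$ and $\bar c$ in $B$,
  and every $\delta > 0$, there is a tuple $\bar c'$ in $A'$ such that
  \begin{gather*}
    \rho\bigl( A',(e\bar a,\bar c');B,(f\bar a,\bar c) \bigr) < \delta.
  \end{gather*}
  An object is \emph{generic} if its identity arrow is rich.
\end{dfn}

\begin{lem}
  \label{lem:Exist}
  Every object has an arrow into a generic one.
\end{lem}
\begin{proof}
  We first find a rich arrow out of any object $A$.
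  For fixed lengths of $\bar a$ and $\bar c$, the triples
  $(f,\bar a,\bar c)$ as in Definition~\ref{dfn:Generic} form a separable
  space for the pseudo-metric
  \begin{gather*}
    \|\bar a - \bar a'\|
    + \rho\bigl( B,(f\bar a,\bar c);B',(f'\bar a',\bar c') \bigr).
  \end{gather*}
  Choose countably many triples $(f_j,\bar a_j,\bar c_j)$ which are dense
  for all lengths.
  Amalgamating the arrows $f_j\colon A \to B_j$ one after the other over
  $A$, and taking the union of the resulting chain, we obtain arrows
  $e\colon A \to A'$ and $h_j\colon B_j \to A'$ with $h_jf_j = e$.
  If $(f,\bar a,\bar c)$ is at distance less than $\delta$ from the $j$th
  triple, then $\bar c' = h_j\bar c_j$ is as required.
  So $e$ is rich.

  Now let $A = A_0 \to A_1 \to \cdots$ be a chain of rich arrows, and let
  $M = A_\infty$.
  Given $f\colon M \to B$, $\bar a$, $\bar c$ and $\delta$, approximate
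  $\bar a$ to within $\delta/3$ by a tuple in some $A_k$.
  Richness of $A_k \to A_{k+1}$, applied to the restriction of $f$ and to
  $\delta/3$, provides a suitable $\bar c'$ in $A_{k+1}$.
  So $M$ is generic.
\end{proof}

\begin{lem}
  \label{lem:Homog}
  Let $M$ and $M'$ be generic, and let $\rho(M,\bar a;M',\bar b) < \eps$.
  Then there is an isomorphism of structures $u\colon M \to M'$ with
  $\|u\bar a - \bar b\| < \eps$.
\end{lem}
\begin{proof}
  We start with a single step.
  Assume that $\rho(M,\bar x;M',\bar y) < \eta$, and let $c \in M$ and
  $\delta > 0$.
  We claim that there are $\bar y'$ and $d$ in $M'$ with
  \begin{gather*}
    \|\bar y' - \bar y\| < \eta,
    \qquad
    \rho\bigl( M,(\bar x,c);M',(\bar y',d) \bigr) < \delta.
  \end{gather*}
  Indeed, take arrows $f\colon M \to C$ and $g\colon M' \to C$ with
  $\|f\bar x - g\bar y\| < \eta$.
  Decreasing $\delta$, we may assume that
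  $\|f\bar x - g\bar y\| + 2\delta < \eta$.
  Since $M'$ is generic, there are $\bar y'$ and $d$ with
  \begin{gather*}
    \rho\bigl( M',(\bar y,\bar y',d);C,(g\bar y,f\bar x,fc) \bigr) < \delta,
  \end{gather*}
  and both inequalities follow.

  Let $n$ be the length of $\bar a$.
  Choose $\eps_k > 0$ with $\sum_k \eps_k < \eps$ and
  $\rho(M,\bar a;M',\bar b) < \eps_0$.
  Let $(c_{2k})$ and $(c_{2k+1})$ enumerate dense subsets of $M$ and of $M'$,
  respectively, each element occurring infinitely often.
  Starting from $\bar a^0 = \bar a$ and $\bar b^0 = \bar b$, we construct
  tuples $\bar a^k$ and $\bar b^k$ of length $n+k$ with
  $\rho(M,\bar a^k;M',\bar b^k) < \eps_k$.
  For even $k$ let $\bar a^{k+1} = (\bar a^k,c_k)$, and obtain
  $\bar b^{k+1}$ from the claim, so that the old coordinates move by less
  than $\eps_k$.
  For odd $k$ exchange the roles of $M$ and $M'$.

  Each coordinate converges, say to $a_i^\infty \in M$ and
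  $b_i^\infty \in M'$.
  The coordinate introduced at step $k$ later moves by at most
  $\sum_{j>k} \eps_j$, so these two sequences are dense.
  Their corresponding initial segments are at $\rho$-distance zero.
  Hence $\|t(a_0^\infty,\ldots,a_m^\infty)\| = \|t(b_0^\infty,\ldots,b_m^\infty)\|$
  for every expression $t$, and $a_i^\infty \mapsto b_i^\infty$ extends to
  an isomorphism of structures $u$.
  At each step only one side is moved, so
  $\|u\bar a - \bar b\| \leq \sum_k \eps_k < \eps$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFGM}
U.~Bader, A.~Furman, T.~Gelander and N.~Monod,
\emph{Property (T) and rigidity for actions on Banach spaces},
Acta Math. \textbf{198} (2007), 57--105.

\bibitem{Nakano}
I.~Ben~Yaacov,
\emph{Modular functionals and perturbations of Nakano spaces},
J. Log. Anal. \textbf{1} (2009), paper 1.

\bibitem{Fraisse}
I.~Ben~Yaacov,
\emph{Fra\"iss\'e limits of metric structures},
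J. Symb. Log. \textbf{80} (2015), 100--115.

\bibitem{BBH}
I.~Ben~Yaacov, A.~Berenstein and C.~W. Henson,
\emph{Model-theoretic independence in the Banach lattices $L_p(\mu)$},
Israel J. Math. \textbf{183} (2011), 285--320.

\bibitem{BBHU}
I.~Ben~Yaacov, A.~Berenstein, C.~W. Henson and A.~Usvyatsov,
\emph{Model theory for metric structures},
in: Model theory with applications to algebra and analysis, Vol.~2,
London Math. Soc. Lecture Note Ser. \textbf{350}, 2008, 315--427.

\bibitem{BH}
I.~Ben~Yaacov and C.~W. Henson,
\emph{Generic orbits and type isolation in the Gurarij space},
Fund. Math. \textbf{237} (2017), 47--82.

\bibitem{CGJ}
P.~G. Casazza, C.~L. Garc\'ia and W.~B. Johnson,
\emph{An example of an asymptotically Hilbertian space which fails the
  approximation property},
Proc. Amer. Math. Soc. \textbf{129} (2001), 3017--3023.

\bibitem{CRD}
M.~C\'uth, N.~de~Rancourt and M.~Doucha,
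\emph{Guarded Fra\"iss\'e Banach spaces}, arXiv:2408.12755.

\bibitem{DU}
J.~Diestel and J.~J. Uhl,
\emph{Vector measures}, Amer. Math. Soc., 1977.

\bibitem{FG}
S.~Fackler and J.~Gl\"uck,
\emph{A toolkit for constructing dilations on Banach spaces},
Proc. London Math. Soc. \textbf{118} (2019), 416--440.

\bibitem{Garb}
J.~Garbuli\'nska,
\emph{Isometric uniqueness of a complementably universal Banach space for
  Schauder decompositions},
Banach J. Math. Anal. \textbf{8} (2014), 211--220.

\bibitem{Heinrich}
S.~Heinrich,
\emph{Ultraproducts in Banach space theory},
J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem{HR11}
C.~W. Henson and Y.~Raynaud,
\emph{Quantifier elimination in the theory of $L_p(L_q)$-Banach lattices},
J. Log. Anal. \textbf{3} (2011), paper 11.

\bibitem{HR16}
C.~W. Henson and Y.~Raynaud,
\emph{Asymptotically Hilbertian modular Banach spaces: examples of
  uncountable categoricity}, arXiv:1606.03122.

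\bibitem{JP}
W.~B. Johnson and G.~Pisier,
\emph{The proportional UAP characterizes weak Hilbert spaces},
J. London Math. Soc. \textbf{44} (1991), 525--536.

\bibitem{JS}
W.~B. Johnson and A.~Szankowski,
\emph{Hereditary approximation property},
Ann. of Math. \textbf{176} (2012), 1987--2001.

\bibitem{KP}
K.~Khanaki and P.~Poitevin,
\emph{Separable models of an NIP Banach space theory}, arXiv:2611.33260.

\bibitem{LT76}
J.~Lindenstrauss and L.~Tzafriri,
\emph{The uniform approximation property in Orlicz spaces},
Israel J. Math. \textbf{23} (1976), 142--155.

\bibitem{LT2}
J.~Lindenstrauss and L.~Tzafriri,
\emph{Classical Banach spaces II}, Springer, 1979.

\bibitem{Lupini}
M.~Lupini,
\emph{Fra\"iss\'e limits in functional analysis},
Adv. Math. \textbf{338} (2018), 93--174.

\bibitem{Lusky}
W.~Lusky,
\emph{A note on rotations in separable Banach spaces},
Studia Math. \textbf{65} (1979), 239--242.

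\bibitem{MP}
D.~Ma\v{s}ulovi\'c and M.~Pech,
\emph{Oligomorphic transformation monoids and homomorphism-homogeneous
  structures},
Fund. Math. \textbf{212} (2011), 17--34.

\bibitem{PP}
C.~Pech and M.~Pech,
\emph{Towards a Ryll-Nardzewski-type theorem for weakly oligomorphic
  structures},
Math. Log. Q. \textbf{62} (2016), 25--34.

\bibitem{PR}
A.~Pe{\l}czy\'nski and H.~P. Rosenthal,
\emph{Localization techniques in $L^p$ spaces},
Studia Math. \textbf{52} (1975), 263--289.

\bibitem{RF}
N.~de~Rancourt and M.~Fakhoury,
\emph{Isometric rigidity and Fra\"iss\'e properties of Orlicz sequence
  spaces}, arXiv:2604.02080.

\bibitem{Sz78}
A.~Szankowski,
\emph{Subspaces without the approximation property},
Israel J. Math. \textbf{30} (1978), 123--129.

\bibitem{Sz84}
A.~Szankowski,
\emph{On the uniform approximation property in Banach spaces},
Israel J. Math. \textbf{49} (1984), 343--359.

\end{thebibliography}

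\end{document}
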